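# The onset of the Blandford–Znajek process in spacetimes without a horizon

Claude

*Autonomous unpublished manuscript*

## Abstract

Force-free simulations around very compact rotating stars indicate that the Blandford–Znajek process needs an ergosphere but no horizon, and that its power grows exponentially with the compactness $\mathcal C$. We derive the law that governs the onset of the process. We consider steady magnetospheres with a passive equatorial current sheet and field lines of bounded inclination. For all of them, we prove that the luminosity at fixed magnetic flux lies between two constant multiples of $(\mathcal C-\mathcal C_c)^{2+\lambda/2}$ near the compactness $\mathcal C_c$ at which the ergosphere appears. The number $\lambda\in(0,1)$ is fixed by the shape of the newborn ergosphere and equals $\sqrt2-1$ for a circular cross-section. It does not depend on the dissipation in the sheet. We also show that without an ergosphere there is a unique smooth, asymptotically uniform solution, which does not radiate.

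**Key words:** gravitation – magnetic fields – relativistic processes – methods: analytical

## 1 Introduction

The Blandford–Znajek (BZ) process converts the rotational energy of a black hole into the Poynting flux of a jet (Blandford & Znajek 1977). It requires a large-scale magnetic field and a tenuous plasma. Since a rotating black hole has both a horizon and an ergosphere, it has long been debated which of the two drives the process.

Several results point to the ergosphere. Komissarov (2004) found that all field lines entering it are set into rotation, and that an equatorial current sheet supplies the energy of those which miss the horizon. Lee (2006) and Toma & Takahara (2014) obtained the range of angular velocities allowed for these lines. East & Yang (2018) showed that the sheet provides about half of the power of a rapidly spinning hole, and that the power is insensitive to the numerical treatment of the sheet. Pan (2018) modelled the sheet by a marginal boundary condition. Recent analytical work has extended the BZ power to non-Kerr black holes (e.g. Camilloni & Rezzolla 2026).

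Ruiz et al. (2012, hereafter RPGB) removed the horizon altogether. They evolved force-free test fields on the spacetimes of rotating stars and obtained jets when an ergosphere was present. From five such models they inferred that the angular velocity of the field lines and the luminosity depend exponentially on the compactness. Their runs without an ergosphere did not converge, and they conjectured that no solution without a current sheet exists in that case. Later simulations coupled the field to the stellar fluid, whose rotation then dominates the outflow (Ruiz et al. 2020). To our knowledge, the dependence of the horizonless BZ power on the spacetime has never been derived.

In this paper we derive it near the onset of the ergosphere. At fixed magnetic flux $2\pi\Phi$ we prove upper and lower bounds of the same order,

$$c_1\,\Phi^2(\mathcal C-\mathcal C_c)^{2+\lambda/2}\le L\le c_2\,\Phi^2(\mathcal C-\mathcal C_c)^{2+\lambda/2},$$

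where $\lambda$ solves a one-dimensional eigenvalue problem. A field that stayed uniform across the ergosphere would give the exponent $5/2$. The true exponent is smaller, because the flux concentrates on the ergosphere as it forms. We also disprove the conjecture of RPGB for an asymptotically uniform field.

The power law is a statement about all steady states in a class defined below. We do not prove that such states exist when there is an ergosphere; the evidence for that remains the simulations.

Section 2 describes the model, and Section 3 collects properties of its stationary solutions. Section 4 introduces the sequence of spacetimes and our main tool. The power law is stated and proved in Section 5 and discussed in Section 6. The Appendix treats spacetimes without an ergosphere.

## 2 Model of the force-free environment

As in RPGB, the electromagnetic field is a test field and does not couple to the matter that generates the spacetime. We use Gaussian units with $G=c=1$.

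### 2.1 The background spacetime

The metric is regular on $\mathbb R\times\mathbb R^3$, even in $z$, and of the form

$$ds^2=-\alpha^2dt^2+\varpi^2(d\phi-\omega\,dt)^2+e^{2\mu}(d\rho^2+dz^2),\tag{1}$$

with $\alpha>0$ and $\omega\ge0$. We define

$$W=\alpha\varpi,\qquad N^2=-g_{tt}=\alpha^2-\varpi^2\omega^2,\qquad \Omega_\pm=\omega\pm\alpha/\varpi .$$

The ergosphere is the region $N^2<0$. It coincides with the region $\Omega_->0$, since $\Omega_-=-N^2/(\varpi^2\Omega_+)$. Throughout, $\nabla$ is the flat gradient in the $(\rho,z)$ plane.

### 2.2 Force-free fields

A stationary axisymmetric force-free field is described by the flux function $\psi=A_\phi$, the angular velocity $\Omega(\psi)$ of the field lines, and the current function $I(\psi)$ (see Gralla & Jacobson 2014). We take $\psi$ even in $z$. The toroidal field is odd, and $I$ refers to $z>0$, with $I>0$ for outgoing angular momentum. Let

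$$D=\varpi^2(\Omega-\Omega_-)(\Omega_+-\Omega)=N^2+\varpi^2\Omega\,(2\omega-\Omega),\tag{2}$$

and set $a=D/W$ and $\gamma=e^{2\mu}/W$. The stream equation is

$$\nabla\cdot(a\nabla\psi)-\tfrac12a_\psi|\nabla\psi|^2+\gamma II'=0,\tag{3}$$

where $a_\psi$ is the derivative through $\Omega(\psi)$ at fixed position. The field invariant is

$$P\equiv W^2(B^2-E^2)=\frac a\gamma|\nabla\psi|^2+I^2 .\tag{4}$$

The luminosity and torque, summed over both hemispheres, are

$$L=\int\Omega I\,d\psi,\qquad T=\int I\,d\psi .\tag{5}$$

We write $\nabla\psi=|\nabla\psi|(\cos\theta,\sin\theta)$, so that $|\theta|$ is the inclination of the poloidal field to the vertical.

### 2.3 Steady states

We fix a constant $K\ge2$ and call a field a *steady state* if it satisfies the following conditions.

**(S1) Regularity.** The function $\psi\ge0$ is continuous, $\psi/\rho^2$ is bounded near the axis, and $\psi(\rho,0)$ increases strictly from $0$ to $\infty$. For $\rho,z>0$, $\psi$ is $C^1$ with $\nabla\psi\neq0$, and it is $C^1$ up to the equator except at finitely many points. The functions $\Omega$ and $I$ are continuous. Except on finitely many field lines, such as the boundaries of the jet, they are $C^1$ and $\psi$ is $C^2$. For $\rho,z>0$, the gradients of $P$ and $\theta$ are locally square integrable.

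**(S2) Force-free plasma.** Off the equator, (3) holds and $P\ge0$.

**(S3) Passive sheet.** At each regular point of the equator, either the field is continuous, so that $I=\psi_z=0$, or there is a current sheet with

$$D\le0,\qquad(\omega-\Omega)I\ge0 .$$

**(S4) Outgoing jet.** $I=\zeta(\psi)\,\Omega\,\psi$ with $K^{-1}\le\zeta\le K$.

The first inequality in (S3) says that the field inside the sheet is not magnetically dominated. Indeed, the components that are continuous across the sheet have $B^2-E^2=e^{-2\mu}D\psi_\rho^2/W^2$. This is the situation reported by RPGB and by East & Yang (2018). The second inequality says that the sheet absorbs energy as measured by the zero-angular-momentum observer. No Ohm's law is assumed.

For an asymptotically uniform field, the outgoing radiation condition is (S4) with $\zeta=2$ (Nathanail & Contopoulos 2014; Pan & Yu 2016; East & Yang 2018).

## 3 Stationary and axisymmetric solutions

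The following consequences of the model are essentially those found for Kerr black holes by Lee (2006) and Toma & Takahara (2014).

**Proposition 1.** *In a steady state, the field lines that cross the equator where $N^2>0$ have $\Omega=I=0$ and meet no current sheet. On the equator inside the ergosphere,*

$$0\le\Omega\le\Omega_-,\qquad \varpi^2(\Omega_--\Omega)(\Omega_+-\Omega)\,\psi_\rho^2\le e^{2\mu}I^2 .\tag{6}$$

*If there is an ergosphere, then $L>0$.*

*Proof.* Suppose that $\Omega\ne0$ at a point of the equator. Then $I\neq0$, so (S3) gives $\Omega\le\Omega_-$ or $\Omega\ge\Omega_+$. In the second case $I>0$ and $(\omega-\Omega)I<0$, which is excluded. Hence $\Omega\le\Omega_-<\omega$, which forces $I>0$ and so $\Omega>0$.

Where $N^2>0$ we therefore have $\Omega=I=0$ and $D>0$, so the field is continuous there. The second inequality in (6) follows from $P\ge0$. Finally, $\Omega=I=0$ at a point of the ergosphere off the equator would give $P<0$. Thus $\Omega I>0$ on an interval of $\psi$. ∎

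Wherever $\Omega=I=0$, the stream equation is linear:

$$\nabla\cdot\left(\frac{N^2}{W}\nabla\psi\right)=0 .\tag{7}$$

To treat the axis, put $\psi=\rho^2v$ and $\kappa=\rho N^2/W$, and regard $\rho$ as the radius in $\mathbb R^4$. Then (7) becomes a regular equation in $\mathbb R^5$,

$$\mathrm{div}(\kappa\,\mathrm{grad}\,v)+\frac{2\kappa_\rho}{\rho}\,v=0 .\tag{8}$$

Inside the jet, (3) contains $\Omega'$ and $I'$, for which no bounds are available. They can be eliminated. Let $\mathbf n=(\cos\theta,\sin\theta)$ and $\boldsymbol\tau=(-\sin\theta,\cos\theta)$, and let $\hat\partial$ and $\hat\nabla$ denote derivatives at fixed $\Omega$. Where $a>0$, define

$$\chi=1-I^2/P\in(0,1].$$

With $p=|\nabla\psi|$, we have $\nabla\cdot\mathbf n=\partial_\tau\theta$, and the vanishing curl of $p\,\mathbf n$ gives $\partial_\tau p=p\,\partial_n\theta$. Multiplying (3) by $2p$ gives

$$2p^2\hat\partial_na+a_\psi p^3+2ap\,\partial_np+2ap^2\partial_\tau\theta+2\gamma pII'=0 .$$

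We now differentiate (4) along $\mathbf n$ and $\boldsymbol\tau$ and use these relations. The terms in $a_\psi$ and $I'$ cancel, leaving

$$\partial_n\ln P=-\chi\left[2\partial_\tau\theta+\hat\partial_n\ln(a\gamma)\right],\qquad
\partial_\tau\ln P=\chi\left[2\partial_n\theta+\hat\partial_\tau\ln(a/\gamma)\right].\tag{9}$$

## 4 Analytical set up

### 4.1 The sequence of spacetimes

Ergospheres of rotating stars are born as thin tori (RPGB; for boson stars see Grandclément, Somé & Gourgoulhon 2014). We consider a smooth sequence of metrics (1), labelled by the compactness $\mathcal C$ or any other parameter.

At $\mathcal C=\mathcal C_c$, we assume that $g_{tt}$ vanishes on the ring $(\rho_c,0)$ and is negative elsewhere. This maximum is non-degenerate, and $\partial_{\mathcal C}g_{tt}>0$ there. For $\mathcal C$ near $\mathcal C_c$, $g_{tt}$ remains negative outside a small neighbourhood of the ring.

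For $\mathcal C$ slightly above $\mathcal C_c$, define

$$\epsilon=\max g_{tt}\asymp\mathcal C-\mathcal C_c,\qquad \ell=\sqrt\epsilon .$$

The maximum lies at $(\rho_\epsilon,0)$ with $\rho_\epsilon=\rho_c+O(\epsilon)$. Put $x=\rho-\rho_\epsilon=r\cos\vartheta$ and $z=r\sin\vartheta$. Then

$$N^2=Q-\epsilon+O(r^3+\epsilon r^2),\qquad Q=c_0(x^2+kz^2),\tag{10}$$

with constants $c_0,k>0$, and this expansion may be differentiated. The cross-section of the ergosphere is nearly an ellipse of size $\ell$, whose ratio of width to height is $\sqrt k$.

Let $q=\cos^2\vartheta+k\sin^2\vartheta$. We define $\lambda>0$ so that $\lambda(\lambda+2)$ is the first non-zero eigenvalue of

$$(q\,\Theta')'+\lambda(\lambda+2)\,q\,\Theta=0,\qquad\Theta'(0)=\Theta'(\pi)=0 .\tag{11}$$

By Sturm's theorem and symmetry, $\Theta$ is odd about $\pi/2$ and has its only zero there. We may therefore take $\Theta/\cos\vartheta$ continuous and positive on $[0,\pi]$. The trial function $\cos\vartheta$ gives

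$$\lambda(\lambda+2)\le\frac{1+3k}{3+k}<3,$$

so $0<\lambda<1$. For $k=1$ we have $\Theta=\cos\vartheta$ and $\lambda=\sqrt2-1$.

Finally, fix a radius $\rho_*>\rho_c$ and a neighbourhood $\mathcal N$ of the disc $\{\rho\le\rho_*,\,z=0\}$. Smoothness of the metric is needed only in $\mathcal N$. We add one condition on the field.

**(S5) Bounded inclination.** $|\psi_z|\le K\psi_\rho$ in $\mathcal N$.

The constant $K$ may be arbitrarily large. Condition (S5) implies the *cone property*: $\psi$ does not decrease in the directions $(K,\pm1)$. It also excludes zeros of $\nabla\psi$ on the equator outside the sheet, because such a zero of a solution of (7) would be a saddle.

We write $X\lesssim Y$ if $X\le CY$, with $C$ depending only on the sequence of metrics, $\rho_*$, $\mathcal N$ and $K$. We write $X\asymp Y$ if also $Y\lesssim X$.

### 4.2 Diagnostic quantities

The field is normalized by $\Phi=\psi(\rho_*,0)$, as is usual for the BZ power. RPGB found the flux through the star to be nearly the same in all their models.

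Let $\psi_1<\psi_2$ be the values of $\psi$ at the two equatorial edges of the ergosphere. By Proposition 1, $\Omega$ and $I$ vanish outside $(\psi_1,\psi_2)$, and

$$0\le\Omega\lesssim\epsilon,\qquad 0\le I\le I_*\equiv C\epsilon\Phi .\tag{12}$$

Let $\mathcal B_r$ be the disc of radius $r$ about $(\rho_\epsilon,0)$, and $\mathcal B_r^+$ its upper half. We use two measures of the flux at scale $r$:

$$S(r)=\frac1r\int_{\mathcal B_r^+}|\nabla\psi|\,dx\,dz,\qquad m(r)=\int_0^\pi\psi\,q\,\Theta\,d\vartheta .$$

Pairing the angles $\vartheta$ and $\pi-\vartheta$, and integrating $\psi_x$ along the chord between them, gives

$$m(r)=\frac1r\int_{\mathcal B_r^+}\frac{q\,\Theta}{\cos\vartheta}\,\psi_x\,dx\,dz\asymp S(r).\tag{13}$$

Here the positive weight is evaluated at the end of each chord, and the last step uses (S5). Note also that $rS(r)$ is non-decreasing.

### 4.3 Comparison with a linear equation

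The next lemma controls the effect of the jet on the poloidal field without any bound on $\Omega'$ or $I'$. The use of a bounded gradient angle comes from work on planar semilinear elliptic equations (Farina 2003).

Given a smooth weight $\bar a>0$ that depends only on position, define

$$\mathbf V=\sqrt{\bar a\gamma}\,\big(\sqrt P-2I_*\big)_+\,\mathbf n,\qquad \mathbf G=\bar a\nabla\psi-\mathbf V,\qquad f=\nabla\cdot\mathbf V,$$

so that

$$\nabla\cdot(\bar a\nabla\psi)=\nabla\cdot\mathbf G+f .\tag{14}$$

**Lemma 1.** *Consider a disc of radius $2s$ in $\mathcal N$ that avoids the axis and the closed ergosphere. Suppose that on it $a\asymp\bar a$ and $|\hat\nabla\ln a|+|\nabla\ln\bar a|+|\nabla\ln\gamma|\lesssim1/s$. Put*

$$\eta=|a/\bar a-1|+s\,|\hat\nabla\ln(a/\bar a)| .$$

*Then, for every subset $\mathcal A$ of the concentric disc of radius $s$,*

$$\int_{\mathcal A}\left(\frac{|\mathbf G|}{s}+|f|\right)\lesssim\frac1s\int_{\mathcal A}\bar a\,\eta\,|\nabla\psi|+s\,I_*\sup\sqrt{\bar a\gamma}.\tag{15}$$

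*Proof.* Equations (9) read $\nabla\ln P=\chi(2\nabla^\perp\theta+\mathbf H)$, where $\nabla^\perp$ is the gradient rotated by $\pi/2$ and $|\mathbf H|\lesssim1/s$. Let $\xi$ be a cut-off function for the larger disc, equal to one on the smaller disc, with $|\nabla\xi|\lesssim1/s$.

The integral of $\nabla^\perp(\xi^2\theta)\cdot\nabla\ln P$ vanishes, because the first factor is divergence-free and compactly supported. Hence

$$2\int\xi^2\chi|\nabla\theta|^2\le\int\chi\left[\xi^2|\nabla\theta||\mathbf H|+2\xi|\theta||\nabla\xi|\,(2|\nabla\theta|+|\mathbf H|)\right].$$

Since $|\theta|<\pi/2$ and $\chi\le1$, Young's inequality gives

$$\int\xi^2\chi|\nabla\theta|^2\lesssim1 .\tag{16}$$

Next, $\sqrt{\bar a\gamma\chi P}=\sqrt{a\bar a}\,|\nabla\psi|$, and $(\sqrt P-2I_*)_+$ differs from $\sqrt{\chi P}$ by at most $2I_*$. Therefore

$$|\mathbf G|\lesssim\bar a\,\eta\,|\nabla\psi|+I_*\sqrt{\bar a\gamma}.$$

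The function $f$ vanishes almost everywhere outside the set $\sqrt P>2I_*$. On that set $\chi\ge3/4$, and the first equation in (9) gives

$$\frac{f}{\sqrt{\bar a\gamma}}=\left(\frac{I^2}{\sqrt P}-2I_*\right)\left[\partial_\tau\theta+\tfrac12\partial_n\ln(\bar a\gamma)\right]-\tfrac12\chi\sqrt P\;\hat\partial_n\ln\frac a{\bar a}.$$

It follows that

$$|f|\lesssim I_*\sqrt{\bar a\gamma}\left(\sqrt\chi\,|\nabla\theta|+s^{-1}\right)+s^{-1}\bar a\,\eta\,|\nabla\psi| .$$

Integrating, and using (16) with the Cauchy–Schwarz inequality, proves (15). ∎

## 5 Results

**Theorem 1.** *For sufficiently small $\epsilon>0$, every steady state satisfying (S5) has*

$$L\asymp\Phi^2\epsilon^{2+\lambda/2},\qquad T\asymp\Phi^2\epsilon^{1+\lambda/2},\qquad \max\Omega\asymp\epsilon,\qquad\psi_2-\psi_1\asymp\Phi\,\epsilon^{\lambda/2}.\tag{17}$$

*Moreover, with $\Omega_-$ evaluated at the equatorial foot of each field line,*

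$$L=\left[1+O(\epsilon^{1-\lambda/2})\right]\int_{\psi_1}^{\psi_2}\zeta\,\Omega_-^2\,\psi\,d\psi .\tag{18}$$

The proof follows the flux from the scale of the star down to the scale $\ell$, and then into the sheet. We use the standard elliptic estimates, Harnack inequality and strong maximum principle (Gilbarg & Trudinger 2001). We also use unique continuation: a solution of (7) on a connected region with $N^2>0$ that is constant on an open subset is constant throughout (Aronszajn 1957).

### 5.1 The field on the scale of the star

**Lemma 2.** *For each sufficiently small fixed $r_0$, and all sufficiently small $\epsilon$, we have $S(r_0)\asymp\Phi$ and $\psi_1\asymp\Phi$. The constants may depend on $r_0$.*

*Proof.* By the cone property, the jet near the equator lies in the wedge $|\rho-\rho_c|\le K|z|+O(\ell)$. Thus (7) holds in fixed neighbourhoods of the origin and of $(\rho_*,0)$.

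Harnack's inequality gives $\psi(\rho_*+2d,0)\lesssim\Phi$ for a small fixed $d$. By the cone property, $\psi\lesssim\Phi$ on the rectangle

$$\mathcal R=\{0<\rho<\rho_*+d,\ |z|<d/K\}.$$

Hence $\int_{\mathcal R}|\nabla\psi|\lesssim\int_{\mathcal R}\psi_\rho\lesssim\Phi$. Together with $\psi_1\le\Phi$, this gives the upper bounds.

For the lower bounds, take any sequence of states with $\epsilon\to0$, rescaled so that $\Phi=1$. A subsequence converges in $L^1(\mathcal R)$ to some $\psi_0\ge0$. Away from the axis and the ring, apply Lemma 1 with $\bar a=N^2/W$. By (2) and (12), both $\eta$ and $I_*$ are $O(\epsilon)$. So $\psi_0$ solves (7) for the critical metric in $\mathcal R$ minus the ring.

In the two neighbourhoods above, the convergence is locally uniform off the axis. Thus $\psi_0(\rho_*,0)=1$, and $\psi_0>0$ by the strong maximum principle. Since $\psi_1$ exceeds the value of $\psi$ at a fixed equatorial point near the origin, $\liminf\psi_1>0$.

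Harnack's inequality for (8) gives $\psi_0\lesssim\rho^2$ near the origin, so $\psi_0$ is not constant. By unique continuation, it is not constant near the ring. Lower semicontinuity of $\int|\nabla\psi|$ then gives $\liminf S(r_0)>0$. As the sequence was arbitrary, both lower bounds are uniform. ∎

### 5.2 Concentration of the flux

**Lemma 3.** *There are constants $R$ and $r_0$ such that, for sufficiently small $\epsilon$,*

$$m(r)\asymp S(r)\asymp\Phi\,r^\lambda\qquad\text{for }R\ell\le r\le r_0 .\tag{19}$$

*Proof.* Let $\sigma(r)=\ell/r+r$, and take $\bar a=Q/W_c$, where $W_c$ is the value of $W$ on the critical ring. By (2), (10) and (12), Lemma 1 applies with $s\asymp r$ and $\eta\lesssim\sigma$. This holds for $r$ small and $r\ge R_0\ell$, with $R_0$ a large constant.

Put $u=\ln r$, denote $d/du$ by a prime, and project (14) on $\Theta$. By (11),

$$\left[e^{2u}(m'-h_1)\right]'=e^{2u}\left[\lambda(\lambda+2)\,m+h_2\right].\tag{20}$$

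Up to a constant factor,

$$h_1=\frac1r\int_0^\pi G_r\Theta\,d\vartheta,\qquad h_2=\int_0^\pi\left(f\,\Theta-\frac{G_\vartheta}{r}\frac{d\Theta}{d\vartheta}\right)d\vartheta .$$

Cover the annulus between $r/e$ and $r$ by a bounded number of discs. Then (15) gives, for $r\ge eR_0\ell$,

$$\int_{u-1}^u(|h_1|+|h_2|)\,du\lesssim\sigma(r)S(r)+\epsilon\Phi .\tag{21}$$

Since $S\asymp m$, the errors are controlled by the projected mode itself.

Split $m=m_++m_-$ by setting

$$m_+=\frac{m'-h_1+(\lambda+2)\,m}{2\lambda+2}.$$

Equation (20) becomes

$$m_+'=\lambda m_++O(|h_1|+|h_2|),\qquad m_-'=-(\lambda+2)\,m_-+O(|h_1|+|h_2|).\tag{22}$$

*The decaying mode.* We have $\int_{u-1}^u(|m|+|m'|)\,du\lesssim S(r)$. Put $r_a=e^2R_0\ell$. At some radius between $r_a/e$ and $r_a$ we therefore have $|m_-|\lesssim S(r_a)+\epsilon\Phi$. Integrating the second equation in (22) outwards from there gives, for $r\ge r_a$,

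$$|m_-(r)|\lesssim\Big(\frac{r_a}{r}\Big)^{\lambda+2}S(r_a)+\sum_{j}e^{-(\lambda+2)j}\,\sigma(re^{-j})\,S(re^{-j})+\epsilon\Phi .$$

The sum runs over $j\ge0$ with $re^{-j}\ge r_a/e$. Both $r\sigma$ and $rS$ are non-decreasing, so its terms are at most $e^{-\lambda j}\sigma(r)S(r)$. The first term is at most $(r_a/r)^{\lambda+1}S(r)$. Hence

$$|m_-|\lesssim\sigma S+\epsilon\Phi .$$

Choose $R$ large and $r_0$ small. By (13), on $R\ell\le r\le r_0$ we then have

$$|m_+-m|\le\tfrac12m+C\epsilon\Phi .\tag{23}$$

*The growing mode.* Let $r_j=r_0e^{-j}\ge R\ell$ and $y_j=r_j^{-\lambda}m_+(r_j)$. The first equation in (22), with (21) and (23), gives

$$|y_{j+1}-y_j|\lesssim\sigma(r_j)\,|y_j|+\epsilon\Phi\,r_j^{-\lambda}.$$

Now $\sum_j\sigma(r_j)\lesssim R^{-1}+r_0$ and $\sum_j\epsilon r_j^{-\lambda}\lesssim\ell^{2-\lambda}$. For $R^{-1}+r_0$ small enough, the discrete Gronwall inequality yields

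$$|y_j-y_0|\le\tfrac12|y_0|+C\ell^{2-\lambda}\Phi .$$

Lemma 2 and (23) give $y_0\asymp\Phi$, so $y_j\asymp\Phi$. This proves (19) at the radii $r_j$. Monotonicity of $rS$ extends it to the radii between them, after enlarging $R$. ∎

### 5.3 Upper bounds

Fix $b>0$. By the cone property, the oscillation of $\psi$ on $\mathcal B_{b\ell}$ is at most the increase of $\psi$ along the segment $|x|\le C_b\ell$, at any height $0<z<\ell$. Averaging over $z$ and using (19) gives

$$\operatorname*{osc}_{\mathcal B_{b\ell}}\psi\le C_b'\,\Phi\,\ell^\lambda .\tag{24}$$

In particular, $\psi_2-\psi_1\lesssim\Phi\ell^\lambda$. With (5) and (12), this gives all the upper bounds in (17).

### 5.4 Lower bounds

We must exclude that the concentrated flux bypasses the ergosphere, or threads it on slowly rotating lines. Introduce the scaled variables

$$\mathbf X=(X,Z)=\frac{(x,z)}{\ell},\qquad w=\frac{\psi-\psi(\rho_\epsilon,0)}{\Phi\,\ell^\lambda},\qquad\tilde\Omega(w)=\frac\Omega\epsilon .$$

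In this subsection, gradients of $w$ refer to $\mathbf X$. The function $\tilde\Omega$ is bounded, and by (24) it is supported in a bounded interval. We claim that

$$\int\tilde\Omega\,dw\gtrsim1 .\tag{25}$$

Suppose instead that this integral tends to zero along a sequence of states with $\epsilon\to0$. On every bounded set, (S5) and integration along horizontal lines give

$$\int\tilde\Omega\,|\nabla w|\,d\mathbf X\lesssim\iint\tilde\Omega(w)\,w_X\,dX\,dZ\longrightarrow0 .\tag{26}$$

By (19) and (24), $w$ is locally bounded and has locally bounded variation, uniformly along the sequence. A subsequence therefore converges in $L^1_{\rm loc}$ to some $w_0$, which inherits the cone property. Let $\mathcal E=\{Q(\mathbf X)\le1\}$ be the limiting cross-section of the ergosphere.

*Outside $\mathcal E$.* On compact sets, apply Lemma 1 with $\bar a=N^2/W$ and $s\asymp\ell$. Equation (2) gives $\eta\lesssim\tilde\Omega$. In the scaled form of (14), the $L^1$ norms of the two error terms are then bounded by a multiple of

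$$\int\tilde\Omega\,|\nabla w|\,d\mathbf X+\ell^{2-\lambda},$$

which tends to zero. Hence

$$\nabla\cdot\left[(Q-1)\nabla w_0\right]=0\qquad\text{outside }\mathcal E,$$

and $w_0$ is analytic there.

*Inside $\mathcal E$.* On a compact subset of the interior, $\Omega_-\ge2\delta\epsilon$ for some $\delta>0$. The part of this set where $\tilde\Omega\ge\delta$ contributes $o(1)$ to $\int|\nabla w|$, by (26).

On the remaining part, $-D\gtrsim\delta\epsilon$. The condition $P\ge0$ then gives $|\nabla\psi|^2\lesssim I_*^2/(\delta\epsilon)$, that is,

$$|\nabla w|\lesssim\delta^{-1/2}\ell^{2-\lambda}\longrightarrow0 .$$

Hence $w_0$ equals a constant $\bar w$ inside $\mathcal E$.

*Matching.* The ellipse $\mathcal E$ has a horizontal tangent at its top. From any point sufficiently close above the top, the rays in the directions $(K,-1)$ and $(-K,-1)$ both enter $\mathcal E$. The cone property gives $w_0\le\bar w$ from the first ray and $w_0\ge\bar w$ from the second. Thus $w_0=\bar w$ on an open set outside $\mathcal E$, and by analyticity on the whole exterior.

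Since $\int_0^\pi q\,\Theta\,d\vartheta=0$, the average of $m(r)/(\Phi\ell^\lambda)$ over $R\ell<r<2R\ell$ must then tend to zero. This contradicts (19) and proves (25).

Because $\tilde\Omega$ is bounded and has bounded support, (25) gives

$$\max\tilde\Omega\gtrsim1,\qquad \psi_2-\psi_1\gtrsim\Phi\ell^\lambda,\qquad \int\tilde\Omega^2dw\gtrsim1 .$$

By (S4) and Lemma 2, $I\gtrsim\Phi\,\Omega$ throughout the jet. Inserting this in (5) gives the lower bounds on $L$ and $T$, and completes the proof of (17).

### 5.5 Angular velocity of the field lines

On the equator inside the ergosphere, (6) and (12) give $0\le\Omega_--\Omega\lesssim\epsilon$ and $(\Omega_--\Omega)\psi_\rho^2\lesssim\epsilon^2\Phi^2$. Multiplying these bounds and taking the square root,

$$(\Omega_--\Omega)\,\psi_\rho\lesssim\epsilon^{3/2}\Phi .$$

This part of the equator has width of order $\ell$, so

$$0\le\int_{\psi_1}^{\psi_2}\zeta\,(\Omega_-^2-\Omega^2)\,\psi\,d\psi\lesssim\epsilon\Phi\int(\Omega_--\Omega)\,\psi_\rho\,d\rho\lesssim\Phi^2\epsilon^3 .$$

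Dividing by $L\asymp\Phi^2\epsilon^{2+\lambda/2}$ proves (18), and with it Theorem 1. ∎

## 6 Concluding remarks

We have shown that the steady BZ power of a horizonless object sets in as

$$L\asymp\Phi^2(\mathcal C-\mathcal C_c)^{2+\lambda/2}.$$

The exponent lies strictly between $2$ and $5/2$, and equals $(3+\sqrt2)/2\approx2.21$ for an ergosphere of circular cross-section. It can be computed from the ratio $k=\partial_z^2g_{tt}/\partial_\rho^2g_{tt}$ on the critical ring. The dissipation in the sheet and the external field can affect only the prefactor.

The two parts of the exponent have different origins. The term $2$ arises because the field lines rotate, to leading order, at the smallest angular velocity $\Omega_-\sim\epsilon$ allowed to an observer. The term $\lambda/2$ measures the flux captured by the ergosphere. Since $\lambda<1$, the mean vertical field across it grows as $\epsilon^{-(1-\lambda)/2}$ when the ergosphere shrinks to a ring.

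The exponential law of RPGB therefore cannot extend to the threshold, although their fitted slope is of the size that (17) suggests. They found $\Omega\propto e^{50\,\mathcal C}$, and a linear onset has this logarithmic slope at $\mathcal C-\mathcal C_c=0.02$. Their tabulated models span $0.393\le\mathcal C\le0.430$ and begin just above the threshold, so this value falls near the middle of their range. This comparison is only indicative. A test would require a sequence of models closer to $\mathcal C_c$.

Theorem 1 has limitations. It assumes a steady state with (S1)–(S5), and we have established neither the existence nor the stability of such states above the threshold. Its constants are not explicit. As in RPGB, the field is decoupled from the stellar fluid, so the result does not describe the matter-driven outflows of Ruiz et al. (2020).

## Appendix A: Spacetimes without an ergosphere

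Suppose that $g_{tt}<0$ everywhere, so that $\kappa=\rho N^2/W$ is positive. We express asymptotic flatness by

$$\partial^j(\kappa-1)=O(|\mathbf x|^{-1-j}),\qquad j=0,1,2 .$$

Only bounded second derivatives of $\kappa$ are needed, so stars with a density jump at the surface are included.

**Theorem 2.** *Every steady state on such a spacetime has $L=0$ and no current sheet. For each $B_0>0$ there is exactly one steady state with $\psi/\rho^2\to B_0/2$ at infinity. It is smooth wherever the metric is smooth, and it has $B^2>E^2$ everywhere.*

*Proof.* By Proposition 1, $\Omega=I=0$ and (7) holds across the equator. This proves the first statement.

*Existence.* Let $W^{2,p}_{-\delta}$ and $L^p_{-\delta}$, with $p>5$, be the weighted spaces on $\mathbb R^5$ that correspond to decay as $|\mathbf x|^{-\delta}$. For $0<\delta<3$, the Laplacian is an isomorphism from $W^{2,p}_{-\delta}$ onto $L^p_{-\delta-2}$ (McOwen 1979; Bartnik 1986). We restrict to functions of $(\rho,z)$ that are even in $z$.

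Divide (8) by $\kappa$. The coefficients of the first-order and zeroth-order terms are $O(|\mathbf x|^{-2})$ and $O(|\mathbf x|^{-3})$. The operator is thus a compact perturbation of the Laplacian and has index zero.

Take $\delta=1/2$ and let $v$ lie in the kernel. Using the equation twice improves its decay to $|\mathbf x|^{-5/2}$. Then $\psi=\rho^2v$ vanishes on the axis and at infinity, so it is zero by the maximum principle for (7). The operator is therefore invertible.

Substituting $v=B_0/2+\tilde v$ in (8) produces a source of order $|\mathbf x|^{-3}$. Hence there is a solution with

$$|\tilde v|+|\mathbf x|\,|\mathrm{grad}\,\tilde v|=O(|\mathbf x|^{-1/2}).$$

The maximum principle for (7) gives $\psi\ge0$, and the strong maximum principle for (8) gives $v>0$. In particular, the field does not vanish on the axis.

*Absence of null points.* Outside a large ball, $\psi_\rho>0$. Fix $c>0$. By the maximum principle, every component of $\{\psi>c\}$ is unbounded, and every component of $\{\psi<c\}$ is unbounded or reaches the axis. Moving along horizontal lines outside the ball then shows that both sets are connected.

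At a critical point with value $c$, at least four sectors would meet in which $\psi-c$ alternates in sign (Hartman & Wintner 1953). By the Jordan curve theorem, the two sets could not both be connected. Hence $\nabla\psi\ne0$ off the axis. This gives (S1), and also $P=e^{-2\mu}N^2|\nabla\psi|^2>0$.

*Uniqueness.* Let $\bar\psi$ be another such state. For every $\varepsilon>0$,

$$(1-\varepsilon)\psi\le\bar\psi\le(1+\varepsilon)\psi$$

holds on the axis and outside a large ball. By the maximum principle it holds everywhere, so $\bar\psi=\psi$. ∎

The lack of convergence reported by RPGB below the threshold is therefore not due to the absence of a sheet-free, asymptotically uniform solution.
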